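\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ud{\,\textnormal{d}}
\newcommand\ii{\textnormal{i}}
\newcommand\ee{\textnormal{e}}
\newcommand\px{\partial_x}
\newcommand\pt{\partial_t}
\newcommand\oo{\omega_0}
\newcommand\po{\phi_\omega}
\newcommand\poo{\phi_{\omega_0}}
\newcommand\Lo{\Lambda_\omega}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cX{\mathcal{X}}
\newcommand\bu{\mathbf{u}}
\DeclareMathOperator\sgn{sgn}

\title[Cubic-quintic solitary waves by one virial estimate]
{Asymptotic stability of 1D cubic-quintic solitary waves by one virial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martel's theorem on the asymptotic stability, in the energy space, of solitary waves of the one-dimensional focusing-defocusing cubic-quintic Schr\"odinger equation. The proof combines one virial estimate with a Liouville property for a linear system of ordinary differential equations. It also extends the range of frequencies from $(0,\frac18]$ to $(0,\frac9{50}]$.
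\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
\ii\pt\psi+\px^2\psi+|\psi|^2\psi-|\psi|^4\psi=0,\quad (t,x)\in\R\times\R.
\end{equation}
Each initial value in $H^1(\R)$ gives rise to a unique solution, which belongs to $\cC(\R,H^1)\cap\cC^1(\R,H^{-1})$ and has constant mass, momentum and energy~\cite{Cbook}. Translations, phase rotations and Galilean boosts map solutions to solutions.

For $0<\omega<\frac3{16}$, the function
\begin{equation}\label{eq:phi}
\po(x)=\left(\frac{4\omega}{1+a_\omega\cosh(2\sqrt\omega\,x)}\right)^{1/2},\quad a_\omega=\Big(1-\frac{16}3\omega\Big)^{1/2},
\end{equation}
satisfies $\po''=\omega\po-\po^3+\po^5$, so that $\ee^{\ii\omega t}\po$ solves~\eqref{NLS}. Ohta proved that these standing waves are orbitally stable.

\begin{proposition}[{\cite[Theorem~3]{Oh}}]\label{PR:orb}
Let $\oo\in(0,\frac3{16})$ and $\varepsilon>0$. If $\psi$ solves~\eqref{NLS} and $\|\psi(0)-\poo\|_{H^1}$ is small enough, then
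\[
\inf_{(\gamma,\sigma)\in\R^2}\|\psi(t,\cdot+\sigma)-\ee^{\ii\gamma}\poo\|_{H^1}<\varepsilon\quad\mbox{for all $t\in\R$.}
\]
\end{proposition}

Asymptotic stability was established by Martel~\cite[Theorem~1]{Ma22} for $\oo\in(0,\frac18]$. Our purpose is to give a simpler proof of his theorem, valid on a larger interval.

\begin{theorem}\label{TH:1}
Let $\oo\in(0,\frac9{50}]$. There is $\delta>0$ such that, to every solution $\psi$ of~\eqref{NLS} with $\|\psi(0)-\poo\|_{H^1}<\delta$, one can associate $\beta_+\in\R$ and $\omega_+\in(0,\frac3{16})$ satisfying
\[
\lim_{t\to+\infty}\inf_{(\gamma,\sigma)\in\R^2}\sup_{x\in I}
\big|\psi(t,x+\sigma)-\ee^{\ii\gamma}\ee^{\ii\beta_+x}\phi_{\omega_+}(x)\big|=0
\]
on every bounded interval $I$.
\end{theorem}

\begin{remark}
As in~\cite{Ma22}, the proof gives $\cC^1$ modulation parameters and a remainder $u$ such that $\int_0^\infty\int\ee^{-c|x|}(|\px u|^2+|u|^2)\ud x\ud t<\infty$ for some $c>0$; see~\eqref{def:u} and~\eqref{eq:final}. One of our constants is obtained by compactness, so we get no explicit value for $\delta$.
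\end{remark}

\begin{remark}
The bound $\frac9{50}=0.18$ is the condition for $\po^4\leq2\omega$, and we do not claim that it is optimal. The method cannot reach $\frac3{16}=0.1875$, because internal modes exist near that value (Remark~\ref{RK:modes}).
\end{remark}

The proof in~\cite{Ma22} follows a strategy of Kowalczyk, Martel and Mu\~noz~\cite{KMM}. A first virial estimate controls the remainder on a large region by its norm near the soliton. To bound this local norm, one transforms and regularizes the evolution equation, proves a second virial estimate with a corrector, and inverts the transformation in weighted spaces. This scheme was extended to other near-cubic nonlinearities in~\cite{Ri} and to a case with an internal mode in~\cite{Ma24}. For data in weighted spaces, a different approach is developed in~\cite{CG}.

The work closest to ours in spirit is that of Cuccagna and Maeda~\cite{CM}. They keep the first virial estimate and replace the second one by a Kato smoothing estimate for the linearized flow, applied to a truncation of the remainder. This requires bounds on the resolvent up to the continuous spectrum. For the generalized BBM equation, a shorter derivation of such bounds, by a Fredholm argument, is given in~\cite{CDM}.

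Here we use neither a second virial estimate nor a smoothing estimate. Our observation is that the constant in the first virial estimate does not depend on the size of the region. After a Fourier transform in time, the only obstruction to closing that estimate is therefore a solution of the stationary linearized system \emph{whose derivative is in $L^2(\R)$}. Two elementary sign arguments show that the only such solutions are those generated by the symmetries.

Several ingredients are borrowed. The virial estimate is a streamlined form of those in~\cite{KMM,Ma22}. The conjugate identity is due to Chang, Gustafson, Nakanishi and Tsai~\cite{CGNT}, and was written for~\eqref{NLS} in~\cite{Ma22}. Embedded eigenvalues were excluded for general one-dimensional ground states by Collot, Germain and Pacherie~\cite{CGP}, by propagating signs from infinity (see also~\cite{Kim}); we use a version of that argument. Removing a local error term by compactness and uniqueness is classical for limiting absorption and linear local smoothing estimates~\cite{Ag,MMT}, and the reduction of asymptotic stability to a Liouville property goes back to Martel and Merle~\cite{MM}. Apart from standard analysis, the results used without proof are the Cauchy theory, Proposition~\ref{PR:orb}, and Levinson's theorem on linear differential systems, recalled in \S\ref{S:liouville}.

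\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\langle u,v\rangle=\Re\int u\bar v$ and $f(u)=|u|^2u-|u|^4u$. Constants denoted by $C$ depend only on $\oo$. Constants denoted by $C_A$ may also depend on the parameter $A$ of \S\ref{S:outline}.

\section{Preliminaries}

In this section $\omega\in(0,\frac3{16})$ is fixed, and we write $\phi=\po$ and $\Lambda=\Lo=\partial_\omega\po$.

\subsection{Solitary waves}
By~\eqref{eq:phi}, the functions $\phi$ and $\Lambda$ are even. Every derivative of $\po(x)$ in $(x,\omega)$ is bounded by a polynomial in $|x|$ times $\ee^{-\sqrt\omega|x|}$, locally uniformly in $\omega$.

\begin{lemma}\label{LE:phi}
One has $\langle\phi,\Lambda\rangle>0$. If $\omega\leq\frac9{50}$, then $\phi^4\leq2\omega$ on $\R$.
\end{lemma}

\begin{proof}
In the formula $\|\po\|^2=2\sqrt\omega\int(1+a_\omega\cosh y)^{-1}\ud y$, both factors have a positive derivative in $\omega$. This gives the first claim. Since $16\omega=3(1-a_\omega^2)$, we have $\phi^4\leq\phi^4(0)=3\omega(1-a_\omega)/(1+a_\omega)$. This is at most $2\omega$ exactly when $a_\omega\geq\frac15$, that is, when $\omega\leq\frac9{50}$.
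\end{proof}

\subsection{Linearized operators}
Set $L_+=-\px^2+\omega-3\phi^2+5\phi^4$ and $L_-=-\px^2+\omega-\phi^2+\phi^4$. The equation of $\phi$ and its derivatives in $x$ and $\omega$ give
\begin{equation}\label{eq:ker}
L_-\phi=0,\quad L_-(x\phi)=-2\phi',\quad L_+\phi'=0,\quad L_+\Lambda=-\phi.
\end{equation}

\subsection{Conjugate identity}
Let $r=\phi'/\phi$ and
\[
S=\px-r,\quad S^*=-\px-r,\quad M_+=-\px^2+\omega-\tfrac13\phi^4,\quad M_-=-\px^2+\omega+\phi^4.
\]

\begin{lemma}[\cite{CGNT,Ma22}]\label{LE:conj}
One has $S^2L_+L_-=M_+M_-S^2$.
\end{lemma}

\begin{proof}
Integrating the equation of $\phi$ once, and then differentiating, we find
\begin{equation}\label{eq:r}
r^2=\omega-\tfrac12\phi^2+\tfrac13\phi^4,\quad r'=-\tfrac12\phi^2+\tfrac23\phi^4,\quad r''=\big(\tfrac83\phi^4-\phi^2\big)r.
\end{equation}
Hence $S^*S=-\px^2+r^2+r'=L_-$ and $SS^*=-\px^2+r^2-r'=M_+$. For any smooth $V$, expanding the product gives
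\[
S(-\px^2+V)S^*=\px^4-\px(V+r^2-3r')\px+r'''-rr''+Vr^2-(Vr)',
\]
and $S^*(-\px^2+V)S$ is given by the same formula with $-r$ in place of $r$. Write $L_+=-\px^2+V$ and $M_-=-\px^2+W$. By~\eqref{eq:r}, $V-W=6r'$ and $(V+W)r=2r''+2r^3$. Therefore
\[
SL_+S^*-S^*M_-S=\big(2r''+2r^3-(V+W)r\big)'=0,
\]
and $S^2L_+L_-=S(SL_+S^*)S=SS^*M_-S^2=M_+M_-S^2$.
\end{proof}

\subsection{Liouville property}\label{S:liouville}
We recall Levinson's theorem~\cite[Chapter~3, Theorem~8.1]{CL} in the following special case. Let $B(x)$ be a continuous matrix such that $B-B_\infty$ is integrable on $[0,\infty)$, where $B_\infty$ is constant and has simple eigenvalues $\nu_j$, with eigenvectors $e_j$. Then the system $Y'=-BY$ has a basis of solutions of the form $\ee^{-\nu_jx}(e_j+o(1))$ as $x\to+\infty$.

\begin{proposition}\label{PR:liouville}
Let $\omega\in(0,\frac9{50}]$ and $\lambda\in\R$. Let $g,h$ be real-valued functions such that
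\begin{equation}\label{eq:gh}
L_+g=\lambda h,\quad L_-h=\lambda g,\quad g',h'\in L^2(\R).
\end{equation}
If $\lambda\neq0$, then $g=h=0$. If $\lambda=0$, then $g\in\R\phi'$ and $h\in\R\phi$.
\end{proposition}

\begin{proof}
Let $\cX$ be the space of smooth functions whose derivatives of order at least one are all in $L^2(\R)$. A function with derivative in $L^2$ is $o(|x|^{1/2})$ at infinity, by the Cauchy--Schwarz inequality. Thus $\cX$ is stable under $\px$ and under multiplication by $\phi$ or by $r$ (note that $r$ is bounded and $r'$ is a Schwartz function). The solutions $g,h$ are smooth. Differentiating~\eqref{eq:gh} gives $g''',h'''\in L^2$, so that $g',h'\in H^2$. By iteration, $g,h\in\cX$.

If $\lambda=0$, the Wronskians of $(g,\phi')$ and of $(h,\phi)$ are constant and tend to zero at infinity, which proves the claim. Otherwise, changing the sign of $h$ if needed, we assume $\lambda>0$. Set $v_1=S^2h$ and $v_2=\lambda^{-1}M_-v_1$. These functions belong to $\cX$. Since $L_+L_-h=\lambda^2h$, Lemma~\ref{LE:conj} gives $M_+v_2=\lambda v_1$. Thus
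\begin{equation}\label{eq:v}
v_1''=(\omega+\phi^4)v_1-\lambda v_2,\quad v_2''=(\omega-\tfrac13\phi^4)v_2-\lambda v_1.
\end{equation}
It suffices to prove that $v_1=0$. Indeed, $S^2h=\phi\,(h/\phi)''$, so $h$ is then a combination of $\phi$ and $x\phi$. By~\eqref{eq:ker}, $\lambda^2h=L_+L_-h=0$, and finally $\lambda g=L_-h=0$.

\emph{Case $0<\lambda\leq\omega$.} By Lemma~\ref{LE:phi},
\[
(\omega+\phi^4)(\omega-\tfrac13\phi^4)=\omega^2+\tfrac13\phi^4(2\omega-\phi^4)\geq\lambda^2.
\]
Hence the quadratic form $(\omega+\phi^4)v_1^2-2\lambda v_1v_2+(\omega-\frac13\phi^4)v_2^2$ is nonnegative, and~\eqref{eq:v} implies
\[
\tfrac12(v_1^2+v_2^2)''\geq(v_1')^2+(v_2')^2.
\]
The function $v_1^2+v_2^2$ is convex and $o(|x|)$ at $\pm\infty$, so it is constant. The inequality then shows that $v_1$ and $v_2$ are constant. As $\phi$ is not constant, the first equation in~\eqref{eq:v} forces $v_1=0$.

\emph{Case $\lambda>\omega$.} The vector $Y=(v_1,-v_2,-v_1',v_2')$ solves $Y'=-BY$, where
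\[
B=\begin{pmatrix}0&0&1&0\\0&0&0&1\\ \omega+\phi^4&\lambda&0&0\\ \lambda&\omega-\frac13\phi^4&0&0\end{pmatrix}
\]
has nonnegative entries. Let $\mu=\sqrt{\lambda+\omega}$ and $k=\sqrt{\lambda-\omega}$. The limit of $B$ at infinity has the simple eigenvalues $\pm\mu$ and $\pm\ii k$, with eigenvectors $(1,1,\pm\mu,\pm\mu)$ and $(1,-1,\pm\ii k,\mp\ii k)$. Expand $Y$ in the basis given by Levinson's theorem. The third component $-v_1'$ is in $H^1$, so it tends to zero, and this excludes the growing mode and the two oscillating modes. Hence
\[
Y=c\,\ee^{-\mu x}\big((1,1,\mu,\mu)+o(1)\big)\quad\mbox{as $x\to+\infty$,}
\]
with $Y=0$ if $c=0$. Suppose that $c\neq0$, say $c>0$. On any half-line $(x_0,\infty)$ where the four components of $Y$ are positive, they are nonincreasing, so none of them vanishes at $x_0$. They are therefore positive and nonincreasing on the whole of $\R$. This contradicts $v_1'\in L^2(\R)$. Thus $v_1=0$.
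\end{proof}

\begin{remark}\label{RK:modes}
The conclusion of Proposition~\ref{PR:liouville} fails for $\omega$ close to $\frac3{16}$; this fact is not used below. The self-adjoint operator $T=S^*M_-S=SL_+S^*$ is nonnegative, with kernel $\R\phi$ and essential spectrum $[\omega^2,\infty)$. For a fixed real test function $y$, $\langle Ty,y\rangle\to\|y''\|^2+\frac34\|y'\|^2$ as $\omega\uparrow\frac3{16}$. The min-max principle, applied to a two-dimensional space of slowly varying test functions, then gives an eigenvalue $\lambda^2\in(0,\omega^2)$ of $T$. If $y$ is an eigenfunction, $g=S^*y$ and $h=\lambda^{-1}L_+g$ form a nonzero solution of~\eqref{eq:gh}.
\end{remark}

\section{Asymptotic stability}

From now on, $\oo\in(0,\frac9{50}]$ is fixed, and we set
\[
\kappa=\tfrac14\sqrt{\oo},\quad\rho(x)=\ee^{-\kappa|x|}.
\]
For $\omega$ near $\oo$, the function $\po$ and its derivatives in $(x,\omega)$ of order at most two are bounded by $C(1+|x|)^{-2}\rho^2$.

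\subsection{Modulation}
We use the classical decomposition of~\cite{We85}.

\begin{lemma}\label{LE:mod}
Let $\varepsilon>0$ be small. If $\|\psi(0)-\poo\|_{H^1}$ is small enough, there are $\cC^1$ functions $\beta,\sigma,\gamma,\omega$ of $t\geq0$ such that
\begin{equation}\label{def:u}
u(t,x)=\ee^{-\ii(\beta(t)x+\gamma(t))}\psi(t,x+\sigma(t))-\phi_{\omega(t)}(x)=u_1+\ii u_2
\end{equation}
satisfies, for all $t\geq0$,
\begin{gather}
\|u\|_{H^1}+|\beta|+|\omega-\oo|\leq\varepsilon,\label{eq:small}\\
\langle u_1,\po\rangle=\langle u_1,x\po\rangle=\langle u_2,\Lo\rangle=\langle u_2,\po'\rangle=0.\label{eq:ortho}
\end{gather}
Moreover, the vector $m=(\dot\beta,\ \dot\gamma-\omega+\beta^2-\beta\dot\sigma,\ \dot\sigma-2\beta,\ \dot\omega)$ satisfies
\begin{equation}\label{eq:m}
|m|\leq C\|\rho u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The four scalar products in~\eqref{eq:ortho} are $\cC^1$ functions of $\psi\in H^{-1}$ and of the parameters, as one sees by moving the parameters onto the test functions. At $\psi=\poo$ and $(\beta,\sigma,\gamma,\omega)=(0,0,0,\oo)$, the derivatives of $u$ in the parameters are $-\ii x\poo$, $\poo'$, $-\ii\poo$ and $-\Lambda_{\oo}$. By parity, the Jacobian matrix is diagonal after reordering. Up to sign, its entries are the values at $\oo$ of
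\begin{equation}\label{eq:nondeg}
\langle\po,\Lo\rangle>0\quad\mbox{and}\quad-\langle\po',x\po\rangle=\tfrac12\|\po\|^2>0.
\end{equation}
The implicit function theorem thus applies near $\poo$, and by invariance near each $\ee^{\ii\gamma}\poo(\cdot-\sigma)$. Proposition~\ref{PR:orb} and local uniqueness give $\cC^1$ parameters for all $t\geq0$, satisfying~\eqref{eq:small} and~\eqref{eq:ortho}.

Inserting~\eqref{def:u} into~\eqref{NLS}, we obtain
\begin{multline}\label{eq:u}
\ii\pt u+\px^2u-\omega u+f(\po+u)-f(\po)\\
=(m_1x+m_2)(\po+u)+\ii m_3\px(\po+u)-\ii m_4\Lo.
\end{multline}
Since $\|u\|_{L^\infty}\leq\varepsilon$, this can be written
\begin{equation}\label{eq:u12}
\begin{cases}
\pt u_1=L_-u_2+m_3\po'-m_4\Lo+N_1,\\
\pt u_2=-L_+u_1-(m_1x+m_2)\po+N_2,
\end{cases}
\end{equation}
where $L_\pm$ are taken at $\omega(t)$ and
\[
|N_1|+|N_2|\leq C|u|^2+C|m|\big((1+|x|)|u|+|\px u|\big).
\]
Now differentiate~\eqref{eq:ortho} in time. The terms containing $L_\pm$ vanish by~\eqref{eq:ker} and~\eqref{eq:ortho}. By parity, each of the four relations states that one component of $m$, multiplied by one of the numbers in~\eqref{eq:nondeg}, is $O(\|\rho u\|^2+\varepsilon|m|)$. This proves~\eqref{eq:m}.
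\end{proof}

\subsection{Outline of the proof of Theorem~\ref{TH:1}}\label{S:outline}
For a parameter $A\geq2/\kappa$ (in particular $A\geq1$), let
\[
\zeta_A(x)=\ee^{-|x|/A},\quad w=\zeta_Au.
\]
The virial estimate of \S\ref{S:virial} bounds $\|\px w\|^2$ by $K\|\rho u\|^2$, up to a time derivative, with $K$ independent of $A$. In \S\ref{S:coer} we prove an opposite inequality for the stationary linearized system, with any prescribed constant provided that $A$ is large. In \S\ref{S:end}, Plancherel's theorem in time transfers this inequality to $u$. The constants are chosen in the order $K$, $A$, $\varepsilon$, $\delta$.

\subsection{Virial estimate}\label{S:virial}
Define
\[
\Phi(x)=\int_0^x\zeta_A^2,\quad p=\Im(\bar u\,\px u),\quad\cI=\int\Phi\,p.
\]
We have $|\Phi|\leq\min(|x|,A)$, and so $|\cI|\leq A\varepsilon^2$. From $\rho\leq\zeta_A$ and the identity $\zeta_A\px u=\px w+A^{-1}\sgn(x)w$, we also get
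\begin{equation}\label{eq:weights}
\rho|\px u|\leq|\px w|+\rho|u|.
\end{equation}

\begin{proposition}\label{PR:virial}
There is $K>0$, depending only on $\oo$, such that if $A\varepsilon\leq\frac12$, then for all $t\geq0$,
\[
\dot\cI\geq\|\px w\|^2-K\|\rho u\|^2.
\]
\end{proposition}

\begin{proof}
Write~\eqref{eq:u} as $\ii\pt u+\px^2u=H$, where
\begin{align*}
H&=(\omega+m_1x+m_2)u+\ii m_3\px u-f(u)+\Gamma,\\
\Gamma&=f(\po)+f(u)-f(\po+u)+(m_1x+m_2)\po+\ii m_3\po'-\ii m_4\Lo.
\end{align*}
Each monomial of $f(\po)+f(u)-f(\po+u)$ contains a factor $\po$ and a factor $u$ or $\bar u$. Hence
\begin{equation}\label{eq:Gamma}
(1+|x|)|\Gamma|\leq C\rho^2(|u|+|m|).
\end{equation}
The local momentum law reads, in the sense of distributions,
\[
\pt p=\px^2\Re(\bar u\,\px u)-\px\big(2|\px u|^2+\Re(\bar uH)\big)+2\Re(\bar H\px u).
\]
This is a direct computation after mollification in $x$. It passes to the limit because all terms are bilinear in $u$, $\px u$ and $H$, which are continuous in time with values in $L^2_{\rm loc}$. Substituting the expression of $H$ gives
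\begin{align*}
\pt p&=\px^2\Re(\bar u\,\px u)-\px\big(2|\px u|^2-\tfrac12|u|^4+\tfrac23|u|^6-m_3p+\Re(\bar u\Gamma)\big)\\
&\quad-m_1|u|^2+2\Re(\bar\Gamma\px u).
\end{align*}
The right-hand side consists of derivatives of order at most two of functions in $\cC([0,\infty),L^1)$. By approximation, we may test it against $\Phi\in W^{2,\infty}$. We obtain $\dot\cI=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=2\int\zeta_A^2|\px u|^2+\int(\zeta_A^2)'\,\Re(\bar u\,\px u),&
I_2&=\int\zeta_A^2\big(\tfrac23|u|^6-\tfrac12|u|^4\big),\\
I_3&=-m_3\int\zeta_A^2p-m_1\int\Phi|u|^2,&
I_4&=\big\langle\Gamma,2\Phi\,\px u+\zeta_A^2u\big\rangle.
\end{align*}

\emph{Estimate of $I_1$.} We compute
\[
I_1=2\langle\zeta_A\px u,\px w\rangle=2\|\px w\|^2+\frac1A\int\sgn(x)\,\px|w|^2=2\|\px w\|^2-\frac2A|u(0)|^2,
\]
where $u(0)$ is the value at $x=0$. By~\eqref{eq:weights},
\[
|u(0)|^2\leq\|\rho u\|\,\|\px(\rho u)\|\leq C\|\rho u\|\big(\|\px w\|+\|\rho u\|\big).
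\]

\emph{Estimate of $I_2$.} We argue as in~\cite[Claim~1]{KMM}. Let $J=\int\zeta_A^2|u|^4=\int\ee^{2|x|/A}|w|^4$. Integrating by parts on each half-line,
\[
J+A|w(0)|^4=-\frac A2\int\sgn(x)\,\ee^{2|x|/A}\px|w|^4\leq2A\int\zeta_A|u|^3|\px w|\leq2A\varepsilon J^{1/2}\|\px w\|.
\]
Thus $J\leq\|\px w\|^2$, and $I_2\geq-\frac12\|\px w\|^2$.

\emph{Estimate of $I_3$ and $I_4$.} By~\eqref{eq:small} and~\eqref{eq:m}, $|I_3|\leq CA\varepsilon^2\|\rho u\|^2\leq C\|\rho u\|^2$. By $|\Phi|\leq|x|$, \eqref{eq:Gamma}, \eqref{eq:m} and~\eqref{eq:weights},
\[
|I_4|\leq C\int\rho^2(|u|+|m|)(|\px u|+|u|)\leq C\|\rho u\|\big(\|\px w\|+\|\rho u\|\big).
\]

Altogether, $\dot\cI\geq\frac32\|\px w\|^2-C\|\rho u\|(\|\px w\|+\|\rho u\|)$ with $C$ independent of $A$. Young's inequality concludes the proof.
\end{proof}

\subsection{Coercivity property}\label{S:coer}
For a function $U=(U_1,U_2)$ with values in $\CC^2$, set
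\[
\cL U=(L_-U_2,-L_+U_1),\quad\ell(U)=\Big(\int x\poo U_1,\ \int\Lambda_{\oo}U_2\Big),
\]
where the operators $L_\pm$ are now taken at the fixed frequency $\oo$.

\begin{proposition}\label{PR:coer}
For every $K'>0$, there is $A\geq2/\kappa$ with the following property. If $\lambda\in\R$, $U\in H^1(\R,\CC^2)$ and $G\in L^2((-A,A),\CC^2)$ satisfy $\ii\lambda U-\cL U=G$ on $(-A,A)$, then
\[
K'\|\rho U\|^2\leq\|(\zeta_AU)'\|^2+A\big(\|G\|_{L^2(-A,A)}^2+|\ell(U)|^2\big).
\]
\end{proposition}

\begin{proof}
Suppose that the property fails for every integer $A=n\geq2/\kappa$. After normalization, we find $\lambda_n\in\R$, $U^n$ and $G^n$ such that $\ii\lambda_nU^n-\cL U^n=G^n$ on $(-n,n)$ and
\[
\|\rho U^n\|=1,\quad\|(\zeta_nU^n)'\|^2\leq K',\quad\|G^n\|_{L^2(-n,n)}^2+|\ell(U^n)|^2\leq K'/n.
\]
By the first two conditions, the functions $\zeta_nU^n$ are equicontinuous and bounded by a fixed multiple of $1+|x|$. Along a subsequence, they converge locally uniformly to a function $U$ with $U'\in L^2(\R)$. Since $\zeta_n\to1$, we also have $U^n\to U$ locally uniformly. Moreover, $\rho|U^n|$ is bounded by a fixed multiple of $(1+|x|)\ee^{-\kappa|x|/2}$. Dominated convergence gives
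\[
\|\rho U\|=1,\quad\ell(U)=0.
\]

If $(\lambda_n)$ is unbounded, then $\ii U^n=\lambda_n^{-1}(\cL U^n+G^n)$ tends to zero in distributions along a subsequence, and so $U=0$. Otherwise, we may assume that $\lambda_n\to\lambda$, and then $\ii\lambda U=\cL U$ on $\R$. The real and imaginary parts of $(g,h)=(U_1,-\ii U_2)$ satisfy~\eqref{eq:gh}. By Proposition~\ref{PR:liouville}, $U=(c_1\poo',c_2\poo)$ for some $c_1,c_2\in\CC$. Then $\ell(U)=0$ and~\eqref{eq:nondeg} give $U=0$. In both cases we contradict $\|\rho U\|=1$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{TH:1}}\label{S:end}
Let $K$ be given by Proposition~\ref{PR:virial}, and fix $A$ by applying Proposition~\ref{PR:coer} with $K'=K+1$. Let $\varepsilon\leq1/(2A)$ be small, and let $\delta$ be such that Lemma~\ref{LE:mod} applies.

Set $\bu=(u_1,u_2)$ and $E=\pt\bu-\cL\bu$. Replacing $\omega(t)$ by $\oo$ changes the potentials of $L_\pm$ by $O(\varepsilon)$, and changes $x\po$ and $\Lo$ by $O(\varepsilon\rho^2)$. Also, $|m|\leq C\varepsilon\|\rho u\|$. Hence~\eqref{eq:small}, \eqref{eq:ortho} and~\eqref{eq:u12} give
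\begin{equation}\label{eq:E}
\|E\|_{L^2(-A,A)}+|\ell(\bu)|\leq C_A\varepsilon\|\rho u\|.
\end{equation}

For $T>1$, let $\vartheta(t)$ be the continuous function equal to $1$ on $[1,T]$, to $0$ outside $[0,T+1]$, and affine on the two remaining intervals. Set
\[
X_T=\int\vartheta^2\|\rho u\|^2\ud t<\infty.
\]
Multiply the inequality of Proposition~\ref{PR:virial} by $\vartheta^2$ and integrate in time. Since $|\cI|\leq A\varepsilon^2$, we get
\begin{equation}\label{eq:up}
\int\vartheta^2\|\px w\|^2\ud t\leq KX_T+2A\varepsilon^2.
\end{equation}

Next, let $U(\lambda)$ and $G(\lambda)$ be the Fourier transforms in time of $\vartheta\bu$ and of $\vartheta'\bu+\vartheta E$. These two functions have compact support in time and are bounded with values in $H^1(\R)$ and $L^2(-A,A)$ respectively. For every $\lambda\in\R$, we have $\ii\lambda U-\cL U=G$ on $(-A,A)$. We apply Proposition~\ref{PR:coer} and integrate in $\lambda$. By Plancherel's theorem,
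\[
(K+1)X_T\leq\int\vartheta^2\|\px w\|^2\ud t+A\int\Big(\|\vartheta'\bu+\vartheta E\|_{L^2(-A,A)}^2+\vartheta^2|\ell(\bu)|^2\Big)\ud t.
\]
Inserting~\eqref{eq:E}, \eqref{eq:up} and $\int(\vartheta')^2\|u\|^2\ud t\leq2\varepsilon^2$, we arrive at
\[
X_T\leq C_A\varepsilon^2(1+X_T).
\]
We now fix $\varepsilon$ so small that $C_A\varepsilon^2\leq\frac12$ in this inequality. Then $X_T\leq2C_A\varepsilon^2$ for all $T$. Let $T\to\infty$, and use~\eqref{eq:up}, \eqref{eq:weights}, and~\eqref{eq:small} for $t\leq1$. This gives
\begin{equation}\label{eq:final}
\int_0^\infty\big(\|\rho\,\px u\|^2+\|\rho u\|^2\big)\ud t\leq C_A\varepsilon^2.
\end{equation}

By~\eqref{eq:m} and~\eqref{eq:final}, $\dot\beta$ and $\dot\omega$ are integrable on $[0,\infty)$. Thus $\beta(t)\to\beta_+$ and $\omega(t)\to\omega_+$, where $|\omega_+-\oo|\leq\varepsilon$ and so $\omega_+\in(0,\frac3{16})$. By~\eqref{eq:small} and~\eqref{eq:u12}, $\rho u$ is bounded in $H^1$ and $\rho\,\pt u$ is bounded in $H^{-1}$. The function $t\mapsto\|\rho u(t)\|^2$ is therefore Lipschitz continuous. Being integrable, it tends to zero, and
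\[
\|\rho u(t)\|_{L^\infty}^2\leq\|\rho u(t)\|\,\|\px(\rho u(t))\|\to0\quad\mbox{as $t\to+\infty$.}
\]
It follows that
\[
\ee^{-\ii\gamma(t)}\psi(t,x+\sigma(t))=\ee^{\ii\beta(t)x}\big(\phi_{\omega(t)}(x)+u(t,x)\big)\to\ee^{\ii\beta_+x}\phi_{\omega_+}(x)
\]
uniformly on bounded intervals. Theorem~\ref{TH:1} is proved. \qed

\end{document}
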